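\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\fre}{{\mathfrak{e}}}
\newcommand{\wti}{\widetilde}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Szeg\H{o}--Widom Asymptotics]{Szeg\H{o}--Widom Asymptotics on Subsets of $\bbR$\\ from a Positive Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Christiansen--Simon--Yuditskii--Zinchenko theorem on Szeg\H{o}--Widom asymptotics for Chebyshev polynomials of regular Parreau--Widom subsets of $\bbR$ with the DCT property. The point is that the asymptotic formula for the Chebyshev norm is an upper bound in every degree.
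\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Throughout, $\fre\subset\bbR$ is compact, its logarithmic capacity, $C(\fre)$, is positive, and $\norm{\cdot}_\fre$ is the supremum norm on $\fre$. For $n\ge1$, exactly one monic polynomial of degree $n$ has least norm. This is the Chebyshev polynomial, $T_n$, and we write
\begin{equation}\label{1.1}
  t_n=\norm{T_n}_\fre
\end{equation}
Taking real parts of the coefficients of a polynomial does not increase its norm on $\fre$, so $T_n$ is real.

Put $\Omega=(\bbC\cup\{\infty\})\setminus\fre$ and let $G_\fre$ be its Green's function with pole at $\infty$. We always suppose that $\fre$ is \emph{regular}, meaning that $G_\fre(z)\to0$ as $z$ approaches any point of $\fre$. If the values of $G_\fre$ at its critical points have a finite sum, $\fre$ is called a \emph{Parreau--Widom} (PW) set.

The asymptotics of $T_n$ involve functions on the universal cover, $\wti\Omega$, of $\Omega$. Fix a point of $\wti\Omega$ over $\infty$ and call it $\infty$ also. The group $\pi_1(\Omega)$ of deck transformations is countable, so its unitary characters, with pointwise convergence, form a compact metrizable group, $\pi_1(\Omega)^*$. Given a character $\chi$, let $H^\infty(\Omega,\chi)$ consist of the bounded analytic functions, $f$, on $\wti\Omega$ with $f\circ\gamma=\chi(\gamma)f$ for all $\gamma\in\pi_1(\Omega)$. For such $f$, the modulus $|f|$ is a function on $\Omega$, whose supremum we denote by $\norm{f}_\infty$. The basic example is $B_\fre$, specified by
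\begin{equation}\label{1.2}
  |B_\fre|=e^{-G_\fre},\qquad B_\fre(z)=C(\fre)z^{-1}+\mathrm{O}(z^{-2})\ \text{ near }\infty
\end{equation}
We write $\chi_\fre$ for its character.

A \emph{trial function} for $\chi$ is an $f\in H^\infty(\Omega,\chi)$ with $f(\infty)=1$. Set
\begin{equation}\label{1.3}
  m(\chi)=\inf\{\norm{f}_\infty \,|\, f\text{ is a trial function for }\chi\}\in[1,\infty]
\end{equation}
The PW condition and the Direct Cauchy Theorem (DCT) condition will enter only through the following two classical results. The second is also the form in which DCT is introduced in \cite{CSYZ}, and the reader may take it as the definition.

\begin{theorem}[Widom \cite{Widom71}]\label{T1.1}
If $\fre$ is a regular PW set, then $H^\infty(\Omega,\chi)\neq\{0\}$ for each $\chi\in\pi_1(\Omega)^*$.
\end{theorem}

\begin{theorem}[Hayashi \cite{Hay}, Hasumi \cite{Hasu}]\label{T1.2}
For a regular PW set, DCT is equivalent to continuity on $\pi_1(\Omega)^*$ of
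\[
  \chi\mapsto 1/m(\chi)=\sup\{|f(\infty)| \,|\, f\in H^\infty(\Omega,\chi),\ \norm{f}_\infty\le1\}
\]
\end{theorem}

For PW sets, the infimum in \eqref{1.3} is attained by a unique function (Proposition \ref{P2.1}), the \emph{Widom minimizer}, $F_\chi$. We abbreviate
\begin{equation}\label{1.4}
  F_n=F_{\chi_\fre^n}\quad(n\in\bbZ),\qquad L_n=\frac{T_nB_\fre^n}{C(\fre)^n}\quad(n\ge1)
\end{equation}
When $\fre$ is a finite union of intervals, Widom \cite{Widom69} found the asymptotics of $t_n$ in 1969 and conjectured that $L_n-F_n\to0$. Christiansen--Simon--Zinchenko \cite{CSZ1} proved his conjecture and, with Yuditskii, went on to obtain the theorem that we reprove here.

\begin{theorem}[{\cite[Theorem 1.3]{CSYZ}}]\label{T1.3}
Suppose that $\fre\subset\bbR$ is a regular compact PW set with the DCT property. Then $T_n$ has strong Szeg\H{o}--Widom asymptotics, that is,
\begin{enumerate}[label=\textup{(\alph*)}]
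  \item $L_n-F_n\to0$ uniformly on each compact $K\subset\wti\Omega$;
  \item the sequence $\norm{F_n}_\infty$ is almost periodic;
  \item for each compact $K\subset\wti\Omega$, the $C(K)$-valued sequence $F_n|_K$ is almost periodic.
\end{enumerate}
In addition,
\begin{equation}\label{1.5}
  \lim_{n\to\infty}\frac{t_n}{C(\fre)^n\norm{F_n}_\infty}=2
\end{equation}
\end{theorem}

As usual, a sequence in a Banach space $X$ is almost periodic if its translates form a relatively compact subset of $\ell^\infty(\bbZ;X)$.

The proof in \cite{CSYZ} has two main parts. In the first, the alternation theorem and the band structure of $T_n^{-1}([-t_n,t_n])$ are used to show that limit points of $L_n$ are multiples of Blaschke products with at most one zero per gap of $\fre$. In the second, these products are shown to be extremal, by appeal to the deep results of Sodin--Yuditskii \cite{SY} on the Abel map and reproducing kernels. The extensions to residual polynomials \cite{CSZ5} and rational functions \cite{ELY}, and the review \cite{CSZrev}, build on the same scheme.

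We need neither part. In their place we prove the following inequality, using only Cauchy's theorem, the maximum principle, and the Dirichlet problem in a domain with analytic boundary.

\begin{theorem}\label{T1.4}
For every regular compact set $\fre\subset\bbR$ and every $n\ge1$,
\begin{equation}\label{1.6}
  t_n\le 2\,C(\fre)^n\,m(\chi_\fre^n)
\end{equation}
\end{theorem}

\begin{remarks}
1. Neither PW nor DCT is assumed. For an interval, equality holds for all $n$.

2. For finite gap sets, Widom \cite[Section 11]{Widom69} obtained \eqref{1.6} up to a factor $1+\mathrm{o}(1)$. Bounds valid for all $n$, with $m(\chi_\fre^n)$ replaced by a constant independent of $n$, are in \cite{CSZ1} and, for sets that need not be regular, in Dukes--Zinchenko \cite{DZ}. To our knowledge, \eqref{1.6} itself is new.
\end{remarks}

To see why \eqref{1.6} suffices, combine it with the Bernstein--Walsh inequality for real polynomials. The result is
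\begin{equation}\label{1.7}
  |L_n|\le(1+|B_\fre|^{2n})\norm{F_n}_\infty
\end{equation}
Since $|B_\fre|<1$ and $m$ is continuous, every limit point of the trial functions $L_n$ must be a minimizer. This passage from a sharp upper bound on $t_n$ to asymptotics of $T_n$ is the strategy of \cite{CSZ1}, where the upper bound was Widom's and so was restricted to finite gap sets.

Section \ref{s2} contains the facts we need about Widom minimizers. Section \ref{s3}, which is independent of it, proves Theorem \ref{T1.4}. Theorem \ref{T1.3} is deduced in Section \ref{s4}.

\section{Uniqueness and Convergence of Widom Minimizers}\label{s2}

In this section, $\fre$ is a regular PW set. The material is known, and we include proofs to keep the paper self-contained. Uniqueness in this generality is due to Volberg--Yuditskii \cite{VY}. The arguments below are condensed from \cite[Sections 2 and 3]{CSYZ}, where the first is adapted from Fisher \cite{Fish}.

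\begin{proposition}\label{P2.1}
For each $\chi$, one has $m(\chi)<\infty$, and exactly one trial function for $\chi$ has norm $m(\chi)$.
\end{proposition}

\begin{proof}
If $0\not\equiv f\in H^\infty(\Omega,\chi)$ vanishes to order $\ell\ge0$ at $\infty$, then $|z^\ell f|$ is bounded on $\Omega$, so a constant multiple of $z^\ell f$ is a trial function. Hence $m\equiv m(\chi)$ is finite by Theorem \ref{T1.1}, and Montel's theorem provides a minimizer.

Suppose that $f_1\neq f_2$ are minimizers, and put $f=(f_1+f_2)/(2m)$ and $k=(f_1-f_2)/(2m)$. The parallelogram law gives
\begin{equation}\label{2.1}
  |k|^2\le1-|f|^2\le2(1-|f|)
\end{equation}
Thus $|f|<1$ somewhere and so, by the maximum principle, everywhere. Take $0\not\equiv q\in H^\infty(\Omega,\chi^{-1})$. By the first paragraph, there are $c$ and $\ell$ for which $p=cz^\ell qk^2$ is a trial function for $\chi$. The ratio $|p|/(1-|f|)$ is bounded near $\infty$ by continuity, and on bounded subsets of $\Omega$ by \eqref{2.1}. So $\norm{f+\epsilon p}_\infty\le1$ for some $\epsilon>0$. Then $(f+\epsilon p)/(m^{-1}+\epsilon)$ is a trial function of norm less than $m$, which is impossible.
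\end{proof}

\begin{lemma}\label{L2.2}
Let $\chi_j\to\chi$ and let $f_j$ be trial functions for $\chi_j$ with $\sup_j\norm{f_j}_\infty<\infty$. Suppose that there is a constant $a\le m(\chi)$ with $\limsup_j|f_j(z)|\le a$ for all $z$. Then $a=m(\chi)$, and $f_j\to F_\chi$ uniformly on compact subsets of $\wti\Omega$.
\end{lemma}

\begin{proof}
Any locally uniform limit, $f$, of a subsequence is a trial function for $\chi$, so $m(\chi)\le\norm{f}_\infty\le a\le m(\chi)$. Hence $a=m(\chi)$ and $f=F_\chi$. By Montel's theorem, every subsequence has a convergent subsequence, so both claims follow.
\end{proof}

\begin{proposition}\label{P2.3}
Assume DCT and let $K\subset\wti\Omega$ be compact. Then $\chi\mapsto F_\chi|_K$ is continuous from $\pi_1(\Omega)^*$ to $C(K)$, and parts \textup{(b)} and \textup{(c)} of Theorem \ref{T1.3} hold.
\end{proposition}

\begin{proof}
Since $m$ is finite, it is continuous by Theorem \ref{T1.2}. So if $\chi_j\to\chi$, Lemma \ref{L2.2} applies to $f_j=F_{\chi_j}$ with $a=m(\chi)$. This proves the continuity.

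Let $\Phi$ be a continuous map of the compact group $\pi_1(\Omega)^*$ into a Banach space $X$. By uniform continuity, $\chi\mapsto\{\Phi(\chi\chi_\fre^n)\}_{n\in\bbZ}$ is continuous into $\ell^\infty(\bbZ;X)$. Its range is compact and contains all translates of $\{\Phi(\chi_\fre^n)\}_{n\in\bbZ}$, which is therefore almost periodic. Take $\Phi=m$ for (b) and $\Phi(\chi)=F_\chi|_K$ for (c).
\end{proof}

\section{Trial Functions Yield Trial Polynomials}\label{s3}

For a function $\varphi$ with at most a pole at $\infty$, let $[\varphi]_+$ be the polynomial part of its Laurent series there, constant term included. Using polynomial parts as trial polynomials is an idea of Faber \cite{Faber} and Widom \cite{Widom69}; see \cite{BERW} for a recent application. Their norms are usually estimated asymptotically, which calls for smoothness of the set. We instead insert a factor, $h$, that turns the polynomial part into an average.

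\begin{lemma}\label{L3.1}
Let $\Gamma$ be a finite union of disjoint, mutually exterior, analytic Jordan curves, and let $D\subset\bbC$ be their common exterior. Suppose that $D$ is invariant under $z\mapsto\bar z$. Then there is a function $h$, analytic near $\overline D$ and at $\infty$, with $h(\infty)=1$, and for each $x\in\bbR\setminus\overline D$ there is a probability measure, $\mu_x$, on $\Gamma$, so that
\begin{equation}\label{3.1}
  \Re\,[\varphi h]_+(x)=\int_\Gamma\varphi\,d\mu_x
\end{equation}
whenever $\varphi$ is analytic near $\overline D$, is real on $\Gamma$, and has at most a pole at $\infty$.
\end{lemma}

\begin{proof}
Let $u$ solve the Dirichlet problem in $D\cup\{\infty\}$ with boundary values $\Im z$, and set
\[
  v(z)=\Im z-u(z)
\]
Then $v$ vanishes on $\Gamma$, so it extends harmonically across $\Gamma$ by reflection. By uniqueness for the Dirichlet problem, $u(\bar z)=-u(z)$, so $u$ vanishes on $D\cap\bbR$ and at $\infty$. It follows that $v=0$ at all finite boundary points of $D_+=D\cap\{\Im z>0\}$, while $v\ge-u\to0$ as $z\to\infty$ in $D_+$. By the maximum principle, $v\ge0$ in $D_+$, and by symmetry, $v\le0$ in the lower half of $D$. Thus, if $\nu$ is the unit normal to $\Gamma$ pointing into $D$,
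\begin{equation}\label{3.2}
  (\Im z)\,\partial_\nu v(z)\ge0,\qquad z\in\Gamma
\end{equation}

View plane vectors as complex numbers and define
\[
  h=2i\,\frac{\partial v}{\partial z}=i\,\overline{\nabla v}
\]
This is analytic because $v$ is harmonic, and $h=1+\mathrm{O}(z^{-2})$ at $\infty$ because $u$ is harmonic there. Orient each curve of $\Gamma$ counterclockwise, so that $dz=i\nu\,ds$ with $s$ the arc length. Since $v=0$ on $\Gamma$, we have $\nabla v=(\partial_\nu v)\nu$ there. Hence $h\,dz=-\partial_\nu v\,ds$ is real. By \eqref{3.2}, for $x\in\bbR\setminus\overline D$,
\begin{equation}\label{3.3}
  d\mu_x\equiv\Re\left(\frac{1}{2\pi i}\,\frac{h(z)\,dz}{z-x}\right)
  =\frac{(\Im z)\,\partial_\nu v(z)}{2\pi|z-x|^2}\,ds\ge0
\end{equation}

As $x\notin\overline D$, Cauchy's theorem lets us replace $\Gamma$ by a large circle, where we can integrate the Laurent series term by term:
\begin{equation}\label{3.4}
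  \frac1{2\pi i}\int_\Gamma\frac{\varphi(z)h(z)}{z-x}\,dz
  =\frac1{2\pi i}\int_{|z|=R}\frac{\varphi(z)h(z)}{z-x}\,dz=[\varphi h]_+(x)
\end{equation}
Since $\varphi$ is real on $\Gamma$, the real part of \eqref{3.4} is \eqref{3.1}. The choice $\varphi=1$ shows that $\mu_x(\Gamma)=1$.
\end{proof}

\begin{remarks}
1. The model for \eqref{3.1} is the representation, with a positive kernel, that bounds the Faber polynomials of a convex set by $2$; see K\H{o}vari--Pommerenke \cite{KP}. Here symmetry replaces convexity and only real points are controlled. For a single curve, the positivity is the one behind Rogosinski's theory of typically real functions \cite{Rog}.

2. Although we do not need this, $h$ is the derivative of a conformal map of $D$ onto the complement of finitely many real intervals. Totik--Yuditskii \cite{TY} use such a map to locate the zeros of Widom's extremal functions.
\end{remarks}

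\begin{proof}[Proof of Theorem \ref{T1.4}]
Let $f$ be any trial function for $\chi_\fre^n$ and put $r_0=C(\fre)^n\norm{f}_\infty$. We must show that $t_n\le2r_0$.

The characters cancel in $g_0=C(\fre)^nfB_\fre^{-n}$, so $g_0$ is a single-valued analytic function on $\bbC\setminus\fre$. So is $g(z)=\frac12\bigl(g_0(z)+\overline{g_0(\bar z)}\bigr)$. By \eqref{1.2} and $G_\fre(\bar z)=G_\fre(z)$,
\begin{equation}\label{3.5}
  g(\bar z)=\overline{g(z)},\qquad |g|\le r_0e^{nG_\fre},\qquad g(z)=z^n+\mathrm{O}(z^{n-1})\ \text{ near }\infty
\end{equation}
Choose $r>r_0$ which is not the modulus of one of the countably many critical values of $g$, and set
\[
  D=\{z\in\bbC\setminus\fre \,|\, |g(z)|>r\},\qquad \Gamma=\{z\in\bbC\setminus\fre \,|\, |g(z)|=r\}
\]
By \eqref{3.5} and regularity, $|g|<r$ near $\fre$, and $|g|>r$ near $\infty$. So $\fre\cap\overline D=\emptyset$ and $\Gamma$ is compact. Since $g'\neq0$ on $\Gamma$, this set is a finite union of disjoint analytic Jordan curves, and it equals $\partial D$. By the maximum principle, $D$ has no bounded component. Hence $D$ is connected, the curves are mutually exterior, and $D$ is their common exterior. By \eqref{3.5}, $D$ is symmetric.

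We may therefore apply Lemma \ref{L3.1}, and we do so with
\begin{equation}\label{3.6}
  \varphi=g+\frac{r^2}{g}
\end{equation}
This function is analytic near $\overline D$, where $|g|\ge r$, and on $\Gamma$ it equals $2\Re g\in[-2r,2r]$. Since $\varphi h=z^n+\mathrm{O}(z^{n-1})$, the function $P(x)=\Re\,[\varphi h]_+(x)$, $x\in\bbR$, is a monic polynomial of degree $n$. For $x\in\fre$, \eqref{3.1} gives
\begin{equation}\label{3.7}
  |P(x)|=\left|\int_\Gamma2\Re g\,d\mu_x\right|\le2r
\end{equation}
Thus $t_n\le2r$. Now let $r\downarrow r_0$ through allowed values.
\end{proof}

\section{Proof of the Main Theorem}\label{s4}

The last ingredient is the real form of the Bernstein--Walsh inequality. It is known (compare \cite{Schie,CSZ1,ELY}) and takes a few lines to prove.

\begin{lemma}\label{L4.1}
For $z\in\bbC\setminus\fre$, one has $|T_n(z)|\le t_n\cosh(nG_\fre(z))$.
\end{lemma}

\begin{proof}
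Let $G_0$ be the Green's function of $[-1,1]$, that is, the continuous subharmonic function on $\bbC$ with $G_0\bigl(\frac12(\zeta+\zeta^{-1})\bigr)=\log|\zeta|$ for $|\zeta|\ge1$. By the triangle inequality, $|w|\le\cosh G_0(w)$ for all $w\in\bbC$. So it is enough to show that $G_0(T_n/t_n)-nG_\fre\le0$. This difference is subharmonic on $\bbC\setminus\fre$ and is bounded and harmonic near $\infty$, so it is subharmonic on $\Omega$. It tends to $0$ at each point of $\fre$, since $T_n/t_n$ maps $\fre$ into $[-1,1]$. The maximum principle completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.3}]
Parts (b) and (c) were shown in Proposition \ref{P2.3}. Put $w_n=t_n/(2C(\fre)^n)$. Lemma \ref{L4.1} and Theorem \ref{T1.4} say that
\begin{equation}\label{4.1}
  |L_n|\le w_n(1+|B_\fre|^{2n}),\qquad w_n\le m(\chi_\fre^n)
\end{equation}
By DCT, $m$ is continuous on a compact group, hence bounded. So the $w_n$ are bounded and the $L_n$ are uniformly bounded. Since $T_n$ is monic, \eqref{1.2} shows that $L_n$ is a trial function for $\chi_\fre^n$.

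Any sequence of integers tending to $+\infty$ has a subsequence, $n_j$, along which $\chi_\fre^{n_j}$ has a limit $\chi$ and $w_{n_j}$ has a limit $a$. It therefore suffices to prove (a) and \eqref{1.5} along such subsequences. By \eqref{4.1}, $|B_\fre|<1$, and the continuity of $m$,
\[
  \limsup_{j\to\infty}|L_{n_j}(z)|\le a\le m(\chi)\qquad\text{for all }z
\]
Lemma \ref{L2.2} now shows that $a=m(\chi)$ and that $L_{n_j}\to F_\chi$ uniformly on compact sets. By Proposition \ref{P2.3}, also $F_{n_j}\to F_\chi$ uniformly on compact sets, and (a) follows. Finally,
\[
  \frac{t_{n_j}}{C(\fre)^{n_j}\norm{F_{n_j}}_\infty}=\frac{2w_{n_j}}{m(\chi_\fre^{n_j})}\to\frac{2a}{m(\chi)}=2
\]
which is \eqref{1.5}.
\end{proof}

\end{document}
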